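# Call-by-value Böhm trees with coefficients: commutation, separation and full abstraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerinec, Manzonetto and Pagani proved that normalising the call-by-value Taylor expansion of a λ-term gives the Taylor expansion of its Böhm tree. Their theorem concerns only the supports of these expansions. We prove it with exact coefficients, and then determine how much of the tree can be recovered from the interpretation of the expansion. Two terms are equal in the weighted version of Ehrhard's relational model if and only if their trees agree up to the order of calls and infinite η-expansion. This holds if and only if no probabilistic context distinguishes them. The characterisation covers the whole untyped probabilistic call-by-value λ-calculus. It fails when the coefficients are forgotten.

## 1. Introduction

### Previous results

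The main theorem of Kerinec, Manzonetto and Pagani [KMP, Theorem 4.11] is the equality of sets

$$\mathrm{NF}(\mathcal T(M))=\mathcal T^\circ(\mathrm{BT}(M)). \tag{1}$$

The left side is the normal form of the support of the call-by-value Taylor expansion of $M$. The right side is the normalised expansion of its Böhm tree. They deduce that terms with the same Böhm tree are equal in Ehrhard's relational model [E] and are observationally equivalent. They conjecture that equality in that model is exactly equality of Böhm trees.

**Commutation.** Equation (1) has been extended to a process calculus [DM] and to the distant bang calculus [CCK], again for sets. Commutation with coefficients is known in call-by-name [ER1, ER2]. Finiteness of coefficients and simulation of reduction have been studied for call-by-value and call-by-push-value [Ch, CT].

**The theory of the model.** Accattoli, Lancelot and Faggian [ALF] refuted the conjecture: the model validates Moggi's identity law and the commutation of independent lets, and Böhm trees do not. They showed that Lassen's eager normal form bisimilarity [La] and their own net bisimilarity are incomparable, and that both are contained in the theory of the model. They noted that this theory has no known characterisation. They left open the construction of a compatible normal form bisimilarity combining the laws of both.

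**Injectivity.** Relational semantics is injective on proof nets [dC] and on total finite innocent strategies. It is not injective on infinite partial strategies [BC].

**Probabilistic contexts.** Tree characterisations of probabilistic contextual equivalence are known in call-by-name [DSA, Le]. In call-by-value, full abstraction is known for applicative bisimilarity [CD], which quantifies over all arguments, and soundness is known for normal form bisimulation [DG]. Probabilistic coherence spaces are fully abstract for a typed call-by-push-value language [ET].

### New results

Let $T(M)$ be the Taylor expansion with its rational coefficients. Let $\mathrm{sym}(t)$ be the multiplicity coefficient of a resource term $t$. Let $[\![M]\!]$ be the interpretation in Ehrhard's model with weights in $[0,\infty]$. A term is *pure* if it contains no probabilistic choice. Full definitions are in Sections 2 and 6.

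**Theorem A (commutation with coefficients).** For every pure term $M$,

$$\mathrm{NF}(T(M))=\sum_{t\in\mathcal T^\circ(\mathrm{BT}(M))}\frac{t}{\mathrm{sym}(t)},\qquad [\![M]\!]=\sum_{t\in\mathcal T^\circ(\mathrm{BT}(M))}\frac{[\![t]\!]}{\mathrm{sym}(t)}.$$

Taking supports in the first formula gives back (1). The main result says exactly what the second sum determines. It uses a normal form bisimilarity $\approx$, which ignores the order of calls and compares values by applying them to a fresh variable.

**Theorem B (separation and full abstraction).** For all terms $M,N$ of the untyped probabilistic call-by-value λ-calculus, and in particular for all pure terms, the following are equivalent:

- (a) $M\approx N$;
- (b) $[\![M]\!]=[\![N]\!]$;
- (c) $C[M]$ and $C[N]$ terminate with the same probability, for every probabilistic context $C$ closing both.

No normalisation or finiteness hypothesis is made on $M$ and $N$.

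**Theorem C (the coefficients are necessary).** There are pure terms that are equal in Ehrhard's relational model but are not related by $\approx$.

For pure terms we therefore have

$$\mathrm{BT}(M)=\mathrm{BT}(N)\ \Longrightarrow\ M\approx N\iff[\![M]\!]=[\![N]\!]\ \Longrightarrow\ \text{relational equality},$$

and both one-way implications are strict. Thus Theorem B is a corrected form of the conjecture of [KMP]. It also provides a compatible normal form bisimilarity with the combination of laws sought in [ALF] (Corollary 7).

To my knowledge these three theorems are new. The main difficulty is the implication (c)⇒(a). Theorem B does not characterise the coarser equivalence induced by pure contexts alone.

The model follows the weighted relational models of [LMMP]. The tests of Section 4 follow [LS, CD], and reading a test as a power series in its probabilities follows [ETP]. The example for Theorem C is inspired by [BC].

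## 2. Definitions

### Terms and head forms

Terms, values and evaluation contexts are

$$M::=V\mid MN\mid M\oplus N,\qquad V::=x\mid\lambda x.M,\qquad E::=\square\mid EM\mid VE.$$

There are countably many variables, and terms are taken up to α-conversion. We write $\mathsf{let}\ z=M\ \mathsf{in}\ N$ for $(\lambda z.N)M$. When $z$ is not free in $N$ we write this as $M;N$, associating to the right. Put $I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$.

Every term has exactly one of the following four forms, with a unique decomposition. *Evaluation* is the following random process.

- At a value, stop.
- At $E[(\lambda x.P)V]$, continue with $E[P[V/x]]$.
- At $E[P\oplus Q]$, continue with $E[P]$ or $E[Q]$, each with probability $1/2$.
- At $E[xV]$, record the *call* $z=xV$, with $z$ fresh, and continue with $E[z]$.

A run that stops outputs a *head form*

$$H=\mathsf{let}\ z_1=x_1V_1\ \mathsf{in}\ \cdots\ \mathsf{let}\ z_n=x_nV_n\ \mathsf{in}\ V_0, \tag{2}$$

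made of its recorded calls and its *result* $V_0$. The variables $z_i$ are always chosen distinct and not free in the terms under discussion.

Let $\mu_M(H)$ be the probability that $M$ outputs $H$. The free variables of an output are free in $M$. A closed term makes no calls, so its evaluation is ordinary call-by-value evaluation. A pure term has at most one output.

### Bisimilarity

Let $H$ be as in (2). Let $H'$ have calls $z'_j=x'_jW_j$ and result $W_0$. For a relation $\rho$ on values, a *$\rho$-matching* from $H'$ to $H$ is a bijection $\theta:\{z'_j\}_j\to\{z_i\}_i$, used as a simultaneous substitution, such that

- $W_0\theta\mathrel\rho V_0$;
- if $z'_j\theta=z_i$, then $x'_j\theta=x_i$ and $W_j\theta\mathrel\rho V_i$.

A matching need not preserve the order of calls.

Call a relation *invariant* if it is preserved by permutations of the variables. If $\rho$ is an invariant equivalence, then $\rho$-matchings can be composed and inverted. They therefore partition the head forms into *$\rho$-classes*.

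For an invariant equivalence $R$ on terms, put $V\mathrel{R^\eta}W$ if $Vy\mathrel RWy$ for a fresh variable $y$.

**Definition.** An invariant equivalence $R$ is a *bisimulation* if $M\mathrel RN$ implies $\mu_M(\mathcal C)=\mu_N(\mathcal C)$ for every $R^\eta$-class $\mathcal C$. We write $M\approx N$ if some bisimulation relates $M$ and $N$.

A pure term unfolds into a tree. Its root is the head form, or is undefined if there is none, and its subtrees are the trees of the terms $V_iy$. The relation $\approx$ compares these trees while forgetting the order of the calls at each node.

### The weighted model

A *series* is a formal power series in countably many commuting indeterminates, with coefficients in $[0,\infty]$ and $0\cdot\infty=0$. Countable sums, finite products and substitutions of series are always defined and obey the usual laws.

*Types* are generated inductively: a type is a pair $\alpha=(m,p)$ of finite multisets of types. The empty multiset is $[\,]$. Take an indeterminate $x_\alpha$ for each variable $x$ and type $\alpha$.

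We define a series $V_\alpha$ for each value and type, and a series $[\![M]\!]_p$ for each term and multiset of types. For a variable, $x_\alpha$ is the indeterminate. Write $V^m=\prod_{\alpha\in m}V_\alpha$. Write $\mathrm{cf}_{x^m}f$ for the coefficient of $x^m$ in $f$, a series in the indeterminates not belonging to $x$. The remaining clauses are

$$(\lambda x.M)_{(m,p)}=\mathrm{cf}_{x^m}[\![M]\!]_p,\qquad [\![V]\!]_p=V^p,$$

$$[\![MN]\!]_p=\sum_m[\![M]\!]_{[(m,p)]}\,[\![N]\!]_m,\qquad [\![M\oplus N]\!]_p=\tfrac12[\![M]\!]_p+\tfrac12[\![N]\!]_p.$$

The interpretation is compositional. For pure terms, recording only which coefficients are nonzero gives the clauses of Ehrhard's relational model.

## 3. Soundness

**Lemma 1.** Let $y,z$ be fresh.

1. $[\![M[V/x]]\!]$ is obtained from $[\![M]\!]$ by substituting $V_\alpha$ for each $x_\alpha$. Hence $[\![(\lambda x.M)V]\!]=[\![M[V/x]]\!]$.
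2. $[\![E[M]]\!]_p=\sum_r[\![M]\!]_r\,\mathrm{cf}_{z^r}[\![E[z]]\!]_p=[\![\mathsf{let}\ z=M\ \mathsf{in}\ E[z]]\!]_p$.
3. $V_{(m,p)}=\mathrm{cf}_{y^m}[\![Vy]\!]_p$, and $[\![M;N]\!]_p=[\![M]\!]_{[\,]}[\![N]\!]_p$.

*Proof.* The first claim of item 1 is an induction on $M$. Both sides of the second claim then have components $\sum_m(\mathrm{cf}_{x^m}[\![M]\!]_p)V^m$. Item 2 is an induction on $E$, using the bilinearity of application. Item 3 is immediate from the clauses. ∎

**Lemma 2.** $[\![M]\!]=\sum_H\mu_M(H)[\![H]\!]$. In particular $[\![\Omega]\!]=0$, and for closed $M$ the number $[\![M]\!]_{[\,]}$ is its probability of termination.

*Proof.* Define $[\![-]\!]^\kappa$ by multiplying the clauses for application and choice by a new indeterminate $\kappa$. The substitution property and the first equality of Lemma 1(2) still hold. They give

$$[\![E[(\lambda x.P)V]]\!]^\kappa=\kappa\,[\![E[P[V/x]]]\!]^\kappa,$$

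$$[\![E[P\oplus Q]]\!]^\kappa=\tfrac\kappa2\big([\![E[P]]\!]^\kappa+[\![E[Q]]\!]^\kappa\big),$$

$$[\![E[xV]]\!]^\kappa_p=\kappa\sum_{m,r}x_{(m,r)}[\![V]\!]^\kappa_m\,\mathrm{cf}_{z^r}[\![E[z]]\!]^\kappa_p.$$

Each right side is linear in the interpretations of the next states of the evaluation, and has a factor $\kappa$. Unfolding $k$ times writes $[\![M]\!]^\kappa$ as the sum of the contributions of the runs that stop within $k$ steps, plus a multiple of $\kappa^k$. Hence $[\![M]\!]^\kappa$ is the sum of the contributions of all runs that stop.

Now set $\kappa=1$. A run with output $H$ then contributes its probability times $[\![H]\!]$. The last assertion follows from $[\![V]\!]_{[\,]}=1$. ∎

**Proposition 3.** In Theorem B, (a)⇒(b)⇒(c).

*Proof.* The second implication follows from compositionality and Lemma 2.

For the first, induction on $n$ shows that the head form (2) satisfies

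$$[\![H]\!]_p=\sum_{\vec m,\vec r}\mathrm{cf}_{z_1^{r_1}\cdots z_n^{r_n}}\Big(V_0^{\,p}\prod_{i=1}^n(x_i)_{(m_i,r_i)}V_i^{m_i}\Big). \tag{3}$$

This expression does not depend on the order of the calls.

Define sizes by $|(m,p)|=1+|m|+|p|$ and $|m|=\sum_{\alpha\in m}|\alpha|$. Give $x_\alpha$ size $|\alpha|$, and extend additively to monomials. The *level* of the coefficient of a monomial $\Gamma$ in $[\![M]\!]_p$ is $|\Gamma|+|p|$.

Let $R$ be a bisimulation. We show by induction on $d$ that $R$-related terms have the same coefficients of level $<d$. This is vacuous for $d=0$. Assume it for $d$.

If $V\mathrel{R^\eta}W$, Lemma 1(3) shows that a monomial $\Gamma'$ has the same coefficient in $V_\alpha$ and in $W_\alpha$ whenever $|\Gamma'|+|\alpha|\le d$.

Put $m_0=p$. A contribution to the coefficient of $\Gamma$ in (3) uses monomials $\Gamma_i$ of $V_i^{m_i}$ such that

$$\prod_{i=0}^n\Gamma_i\cdot\prod_{i=1}^n(x_i)_{(m_i,r_i)}=\Gamma\prod_{i=1}^n z_i^{r_i}.$$

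Taking sizes gives $\sum_{i=0}^n(|\Gamma_i|+|m_i|)=|\Gamma|+|p|-n$. So the coefficients of $[\![H]\!]$ of level $\le d$ are constant on each $R^\eta$-class. Lemma 2 completes the induction. ∎

## 4. Tests

*Tests* are generated inductively: a test $\tau$ is a finite multiset of pairs $(q,\tau')$, where $q$ is a variable and $\tau'$ is a test. Tests can be added as multisets. A *transition* is a triple $(x,\sigma,q)$, where $x,q$ are variables and $\sigma$ is a test.

Fix a finite nonempty set $S$ of transitions and indeterminates $a=(a_s)_{s\in S}$. For the next construction only, allow terms to contain formal sums $\sum_sa_sM_s$, interpreted linearly. An empty sum stands for $\Omega$. Lemma 1 remains valid.

We define closed values $\hat x$ and $\hat\tau$ such that, for $\tau=[(q_1,\tau_1),\dots,(q_k,\tau_k)]$ and every value $W$,

$$\hat\tau=\lambda v.\big(\hat\tau_1(v\hat q_1);\cdots;\hat\tau_k(v\hat q_k);I\big),\qquad \hat xW\to_{\beta_v}^*\sum_{(x,\sigma,q)\in S}a_{x,\sigma,q}\,(\hat\sigma W;\hat q). \tag{4}$$

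So $\hat x$ chooses a transition, runs its test on the argument, and returns $\hat q$.

This is a finite mutual recursion. Let $y_1,\dots,y_l$ be all the variables occurring in $S$. Let $B_j$ be the sum in (4) for $x=y_j$ and $W=v$, with every $\hat y_i$, including those inside tests, written as $\lambda u.d_id_1\cdots d_lu$. Put

$$D_j=\lambda d_1\dots d_lv.B_j,\qquad \hat y_j=\lambda u.D_jD_1\cdots D_lu.$$

For every other variable put $\hat x=\lambda v.\Omega$.

For an ordinary term $M$, let $\hat M$ be obtained by replacing each free $x$ by $\hat x$. Define the series

$$\langle M,\tau\rangle_S=[\![\hat\tau\hat M]\!]_{[\,]}.$$

Write $M\sim N$ if $\langle M,\tau\rangle_S=\langle N,\tau\rangle_S$ for all $S$ and $\tau$.

### The test equations

Omitting the subscript $S$, these series satisfy

$$\langle V,\tau\rangle=\prod_{(q,\tau')\in\tau}\langle Vq,\tau'\rangle, \tag{T1}$$

$$\langle M,\tau\rangle=\sum_{H'}\mu_M(H')\sum_\theta\langle W_0\theta,\tau\rangle\prod_jw(x'_j\theta,W_j\theta,z'_j\theta), \tag{T2}$$

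where

$$w(x,V,q)=\sum_{\sigma:(x,\sigma,q)\in S}a_{x,\sigma,q}\langle V,\sigma\rangle. \tag{T3}$$

In (T2), $H'$ has calls $z'_j=x'_jW_j$ and result $W_0$. The substitution $\theta$ ranges over all maps from $\{z'_j\}_j$ to variables.

To verify these equations, note that (4) and Lemma 1 give (T1), and also give $[\![\hat x\hat V]\!]=\sum_qw(x,V,q)[\![\hat q]\!]$. Lemma 1(1) and (2) then give

$$\langle\mathsf{let}\ z=xV\ \mathsf{in}\ P,\tau\rangle=\sum_qw(x,V,q)\,\langle P[q/z],\tau\rangle.$$

Iterating proves (T2) for head forms. By Lemma 1, $\langle M,\tau\rangle$ is linear in $[\![M]\!]$, so Lemma 2 gives (T2) in general.

### Uniqueness of solutions

Given any family $w$, equations (T1) and (T2) define all the series $\langle M,\tau\rangle$ by recursion on the height of $\tau$. They use only sums, products and nonnegative scalars. Thus the terms of total degree $\le d$ of the family $w$ determine those of every $\langle M,\tau\rangle$. By (T3), $w$ has no constant terms, and its terms of degree $\le d+1$ are determined by the terms of degree $\le d$ of the $\langle V,\sigma\rangle$.

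Hence the system has exactly one solution. This remains true when the $a_s$ are replaced by series without constant term, and the solution is then obtained by substitution. Two consequences follow.

- If $S\subseteq S'$, then $\langle M,\tau\rangle_S$ is obtained from $\langle M,\tau\rangle_{S'}$ by setting the extra indeterminates to zero.
- The equivalence $\sim$ is invariant, since permuting variables permutes the systems.

### Convergence

Put $\Delta_S=\{a\in(0,1)^S:\sum_sa_s<1\}$. A series that is finite on $\Delta_S$ converges absolutely on the connected open set $\sum_s|a_s|<1$. A nonzero real analytic function on a connected open set vanishes only on a Lebesgue null set. Therefore:

**(An)** Two distinct series that are finite on $\Delta_S$ agree only on a relatively closed null subset of $\Delta_S$.

**Lemma 4.** We have $\langle M,\tau\rangle_S(a)\le1$ whenever $a\ge0$ and $\sum_sa_s\le1$. Condition (c) of Theorem B implies $M\sim N$.

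*Proof.* First let $a$ be dyadic. Replace each formal sum by a finite tree of fair choices with the same probabilities, giving the missing probability to $\Omega$. In the model this evaluates the indeterminates at $a$.

Let $u_1,\dots,u_k$ list the free variables of $M$ and $N$, and put

$$C=\hat\tau\big((\lambda u_1\dots u_k.\square)\hat u_1\cdots\hat u_k\big).$$

By Lemmas 1 and 2, $\langle M,\tau\rangle_S(a)$ is the termination probability of $C[M]$, and likewise for $N$. The bound for general $a$ follows by monotone convergence. Under (c), the two series agree on a dense subset of $\Delta_S$, so they are equal by (An). ∎

## 5. Separation

It remains to prove that $\sim$ is a bisimulation. The difficulty is that a variable called at the root may also be called at infinitely many deeper positions. A context must use the same function for all of them.

We differentiate the test series with respect to the transition probabilities. The derivatives define a linear functional on polynomials, and this functional is a summable combination of derivatives of point masses. Such a representation is unique. The calls at the root are then read off from its undifferentiated point masses at $a=0$.

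For a multi-index $\beta$, write $D^\beta=\partial^\beta/\beta!$.

**Lemma 5.** Let $(u_j,\beta_j)$ be countably many distinct pairs, with $u_j\in[0,1]^d$ and with multi-indices $\beta_j$ of bounded order. Let $c_j$ be real numbers with $\sum_j|c_j|<\infty$. If $\sum_jc_jD^{\beta_j}g(u_j)=0$ for every polynomial $g$, then all $c_j$ vanish.

*Proof.* A smooth function can be approximated by polynomials uniformly on the cube, together with its derivatives up to any fixed order. So the identity holds for smooth $g$.

Suppose some $c_j$ is nonzero. Discard the zero terms, and choose $j$ with $|\beta_j|$ maximal. Let $\varphi$ be smooth, compactly supported, and equal to $1$ near $0$. Put

$$g_\varepsilon(u)=(u-u_j)^{\beta_j}\,\varphi\big((u-u_j)/\varepsilon\big).$$

The derivatives of $g_\varepsilon$ of order $\le|\beta_j|$ are bounded uniformly for $0<\varepsilon\le1$. At each point other than $u_j$ they vanish for small $\varepsilon$. At $u_j$, the derivative $D^\beta g_\varepsilon$ is $1$ if $\beta=\beta_j$ and $0$ otherwise. Dominated convergence gives $c_j=0$, a contradiction. ∎

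Fix $S$ and a finite nonempty set $F$ of tests. For a value $V$, let

$$b_V=(\langle V,\tau\rangle_S)_{\tau\in F},$$

a tuple of series. Let $\rho_{S,F}$ relate $V$ and $W$ when $b_V=b_W$.

**Proposition 6.** Let $M\sim N$. Fix a head form $H$ as in (2), including names $z_i$ that are not free in $M$ or $N$. Let $\nu_{S,F}(H')$ be the number of $\rho_{S,F}$-matchings from $H'$ to $H$. Then

$$\sum_{H'}\mu_M(H')\,\nu_{S,F}(H')=\sum_{H'}\mu_N(H')\,\nu_{S,F}(H').$$

*Proof.*

**Step 1: a formal perturbation.** Introduce indeterminates $e_{i,V,\beta}$, for $0\le i\le n$, values $V$, and $\beta\in\mathbb N^F$. Consider series $\langle P,\tau\rangle^*$ and $w^*$ satisfying (T1), (T2) and

$$w^*(x,V,q)=\sum_{\sigma:(x,\sigma,q)\in S}a_{x,\sigma,q}\langle V,\sigma\rangle^*+\sum_{i\ge1:\ (x_i,z_i)=(x,q)}G_i(V).$$

Here, for $0\le i\le n$,

$$G_i(V)=\sum_{\beta\in\mathbb N^F}e_{i,V,\beta}\prod_{\tau\in F}\delta_{V,\tau}^{\beta_\tau},$$

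and $\delta_{V,\tau}$ is the part of $\langle V,\tau\rangle^*$ whose monomials contain at least one indeterminate $e$.

Every summand of $w^*$ has an explicit indeterminate factor. So the degree-by-degree argument of Section 4 gives a unique solution. Setting all the $e$'s to zero gives back the original system. Hence, for $\tau\in F$,

$$\langle V,\tau\rangle^*=b_{V,\tau}+\delta_{V,\tau}. \tag{5}$$

For $P\in\{M,N\}$ put, with the notation of (T2),

$$Z_P=\sum_{H'}\mu_P(H')\sum_\theta G_0(W_0\theta)\prod_jw^*(x'_j\theta,W_j\theta,z'_j\theta).$$

For values $\vec U=(U_0,\dots,U_n)$ and multi-indices $\vec\beta=(\beta_0,\dots,\beta_n)$, let $c_P(\vec U,\vec\beta)$ be the coefficient of $\prod_{i=0}^ne_{i,U_i,\beta_i}$ in $Z_P$. It is a series in $a$ alone.

In all the perturbed series, a monomial containing $e_{i,V,\beta}$ has degree greater than $|\beta|$ in the $e$'s. This follows by induction on total degree. The property is preserved by sums and products, and each factor $\delta$ in $G_i(V)$ contributes at least one $e$. Consequently,

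$$c_P(\vec U,\vec\beta)=0\quad\text{unless }|\beta_i|\le n\text{ for all }i. \tag{6}$$

**Step 2: polynomial perturbations are observable.** Take indeterminates $X_{i,\tau}$ for $0\le i\le n$ and $\tau\in F$. Consider a monomial $g=\prod_{i,\tau}X_{i,\tau}^{k_{i,\tau}}$, and define the tests $\sigma_i=\sum_{\tau\in F}k_{i,\tau}\tau$.

Take new indeterminates $\xi_0,\dots,\xi_n$. Let $\Psi$ be the substitution that fixes $a$ and sends

$$e_{i,V,\beta}\longmapsto\xi_i\prod_{\tau\in F}\binom{k_{i,\tau}}{\beta_\tau}b_{V,\tau}^{\,k_{i,\tau}-\beta_\tau}.$$

The image is zero if some $\beta_\tau>k_{i,\tau}$. The binomial theorem, (5) and (T1) give

$$\Psi G_i(V)=\xi_i\prod_{\tau\in F}\big(\Psi\langle V,\tau\rangle^*\big)^{k_{i,\tau}}=\xi_i\,\Psi\langle V,\sigma_i\rangle^*.$$

Let $S'$ be $S$ together with the transitions $s_i=(x_i,\sigma_i,z_i)$, for $1\le i\le n$. Define weights $a+\xi$ on $S'$ by extending $a$ by zero and adding $\xi_i$ at $s_i$.

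The last display shows that the images under $\Psi$ solve (T1)–(T3) for $S'$ with these weights. By uniqueness and (T2),

$$\Psi Z_P=\xi_0\,\langle P,\sigma_0\rangle_{S'}(a+\xi).$$

Extracting the coefficient of $\xi_0\cdots\xi_n$ gives

$$\sum_{\vec U,\vec\beta}c_P(\vec U,\vec\beta)\,(D^{\vec\beta}g)(b_{U_0},\dots,b_{U_n})=\mathrm{cf}_{\xi_1\cdots\xi_n}\,\langle P,\sigma_0\rangle_{S'}(a+\xi). \tag{7}$$

Since $M\sim N$, the right side is the same for $P=M$ and $P=N$.

**Step 3: isolating a point mass.** Evaluate at $a\in\Delta_S$. By Lemma 4, every $b_U(a)$ lies in $[0,1]^F$. Choose $\varepsilon>0$ with $\sum_sa_s+n\varepsilon\le1$. By Lemma 4 again, the right side of (7) is at most $\varepsilon^{-n}$.

The left side of (7) is therefore finite for every polynomial $g$ with nonnegative coefficients. Take $g=\prod_{i,\tau}(1+X_{i,\tau})^n$. For this $g$, every derivative allowed by (6) is at least $1$ on the cube. Hence

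$$\sum_{\vec U,\vec\beta}c_P(\vec U,\vec\beta)(a)<\infty. \tag{8}$$

By linearity, the left sides of (7) for $M$ and for $N$ agree for all polynomials $g$. Subtract them, group the tuples $\vec U$ that give the same point of the cube, and apply Lemma 5. Its hypotheses hold by (6) and (8).

Consider the point $(b_{V_0}(a),\dots,b_{V_n}(a))$ and the multi-index $\vec0$. We obtain that the sum of $c_P(\vec U,\vec0)(a)$, over all $\vec U$ with $b_{U_i}(a)=b_{V_i}(a)$ for every $i$, is the same for $M$ and $N$.

There are only countably many values. By (An), for almost every $a$, an equality $b_U(a)=b_V(a)$ holds only when $b_U=b_V$ as tuples of series. Define

$$\ell_P=\sum_{\vec U:\ b_{U_i}=b_{V_i}\text{ for all }i}c_P(\vec U,\vec0).$$

The series $\ell_M$ and $\ell_N$ are finite on $\Delta_S$ by (8), and they agree almost everywhere. By (An), $\ell_M=\ell_N$.

**Step 4: the constant term.** To compute the constant term of $\ell_P$, set to zero all $a_s$ and all $e_{i,V,\beta}$ with $\beta\ne0$. Then $G_i(V)$ becomes $e_{i,V,0}$. The series $w^*(x,V,q)$ becomes $e_{i,V,0}$ if $(x,q)=(x_i,z_i)$ for some $i\ge1$, and becomes $0$ otherwise. Such an $i$ is unique, since the $z_i$ are distinct.

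In $Z_P$, a pair $(H',\theta)$ thus produces a monomial with exactly one $e$ of each index $0,\dots,n$ precisely when two conditions hold:

- $\theta$ is a bijection onto $\{z_1,\dots,z_n\}$;
- $z'_j\theta=z_i$ implies $x'_j\theta=x_i$.

This monomial has coefficient $\mu_P(H')$. It is counted in $\ell_P$ precisely when $\theta$ is a $\rho_{S,F}$-matching. So the constant term of $\ell_P$ is $\sum_{H'}\mu_P(H')\nu_{S,F}(H')$, and the proposition follows. ∎

**Proof of Theorem B.** By Proposition 3 and Lemma 4, it suffices to show that $\sim$ is a bisimulation. Let $M\sim N$. Let $\mathcal C$ be the $\sim$-class of a head form $H$, with bound names chosen as in Proposition 6.

Choose increasing finite sets $S_k$ and $F_k$ exhausting all transitions and all tests. The relations $\rho_{S_k,F_k}$ decrease, and their intersection is $\sim$ on values. There are at most $n!$ candidate bijections for any $H'$. Hence $\nu_{S_k,F_k}(H')$ is at most $n!$ and converges to the number of $\sim$-matchings from $H'$ to $H$.

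This number is $0$ if $H'\notin\mathcal C$. If $H'\in\mathcal C$, it equals the number $h\ge1$ of $\sim$-matchings from $H$ to itself, because matchings compose and invert. Proposition 6 and dominated convergence give $h\,\mu_M(\mathcal C)=h\,\mu_N(\mathcal C)$.

Finally, (T1) gives $\langle V,[(y,\tau)]\rangle=\langle Vy,\tau\rangle$. So $V\sim W$ implies $V\sim^\eta W$. Every $\sim^\eta$-class is therefore a union of $\sim$-classes, and has the same probability under $\mu_M$ and $\mu_N$. ∎

**Corollary 7.** The relation $\approx$ is a congruence. It validates $\beta_v$, the law $V\approx\lambda y.Vy$, Moggi's laws $E[M]\approx\mathsf{let}\ z=M\ \mathsf{in}\ E[z]$ (with $y,z$ fresh), and the commutation of independent lets. It identifies all pure terms that are not potentially valuable, that is, that reduce to a value under no substitution of values.

*Proof.* Use (a)⇔(b). Compositionality and Lemma 1 give the congruence property and the first three laws. Both orders of two independent lets $x=M$ and $y=N$ with body $P$ have components

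$$\sum_{m,r}[\![M]\!]_m[\![N]\!]_r\,\mathrm{cf}_{x^my^r}[\![P]\!]_p.$$

A pure term has empty relational interpretation exactly when it is not potentially valuable [CG]. All such terms have weighted interpretation $0$. ∎

## 6. Commutation with coefficients

All λ-terms in this section are pure. We recall the definitions of [KMP], keeping the multiplicities.

The reduction $\to_{\mathsf v}$ is generated by $\beta_v$ and the capture-avoiding rules

$$(\lambda x.M)NP\to(\lambda x.MP)N,\qquad V((\lambda x.M)N)\to(\lambda x.VM)N.$$

*Approximants* are given by

$$A::=B\mid(\lambda x.A)(yBA_1\cdots A_k),\qquad B::=x\mid\lambda x.A\mid\bot\mid xBA_1\cdots A_k.$$

An approximant has no redex, even when $\bot$ counts as a value. Moreover, $\bot$ never occurs in function position. Write $A\sqsubseteq N$ if $N$ is obtained by replacing the occurrences of $\bot$ in $A$ by values. The tree $\mathrm{BT}(M)$ determines, and is determined by, the set

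$$\mathcal A(M)=\{A: M\to_{\mathsf v}^*N\text{ and }A\sqsubseteq N\text{ for some }N\}.$$

*Resource values* and *resource terms* are $v::=x\mid\lambda x.t$ and $t::=st\mid[v_1,\dots,v_k]$. The *bag* $[v_1,\dots,v_k]$ is a multiset. All constructors extend multilinearly to linear combinations. The following rules apply in any context.

- **(β)** $[\lambda x.t][v_1,\dots,v_k]$ reduces to the sum, over all $k!$ permutations, of the terms obtained by substituting the $v_i$ for the $k$ occurrences of $x$. It reduces to $0$ if $x$ does not have exactly $k$ occurrences.
- **(0)** $[v_1,\dots,v_k]\,t\to0$ if $k\ne1$.
- **(σ)** $K\langle[\lambda x.t]s\rangle\to[\lambda x.K\langle t\rangle]s$, where $K$ is $\square\,s'$ or $[v]\,\square$, and $x$ is not free in $K$.

The Taylor expansion is defined by

$$T(V)=\sum_{k\ge0}\frac1{k!}[\underbrace{V^\bullet,\dots,V^\bullet}_k],\qquad T(MN)=T(M)T(N),$$

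where $x^\bullet=x$ and $(\lambda x.M)^\bullet=\lambda x.T(M)$. Its support is $\mathcal T(M)$.

Put $\mathrm{sym}(x)=1$, $\mathrm{sym}(\lambda x.t)=\mathrm{sym}(t)$ and $\mathrm{sym}(st)=\mathrm{sym}(s)\,\mathrm{sym}(t)$. For a bag with distinct elements $v_i$ of multiplicities $k_i$, let $\mathrm{sym}$ be $\prod_ik_i!\,\mathrm{sym}(v_i)^{k_i}$. By induction and the multinomial theorem, each $t\in\mathcal T(M)$ has coefficient $1/\mathrm{sym}(t)$ in $T(M)$.

Set $\mathcal T(\bot)=\{[\,]\}$, and let $\mathcal T^\circ(A)$ consist of the elements of $\mathcal T(A)$ with no (0)-redex. Then $\mathcal T^\circ(\mathrm{BT}(M))=\bigcup_{A\in\mathcal A(M)}\mathcal T^\circ(A)$.

We must first check that normal forms are well defined with multiplicities.

**Lemma 8.** There is a unique linear map $\mathrm{NF}$ that fixes normal terms and satisfies $\mathrm{NF}(t)=\mathrm{NF}(Y)$ whenever $t\to Y$.

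*Proof.* Put $\|x\|=0$, $\|\lambda x.t\|=\|t\|$, $\|st\|=\|s\|\,\|t\|$ and $\|[v_1,\dots,v_k]\|=2+\sum_i\|v_i\|$. Rule (β) lowers the number of symbols in each summand. Rule (σ) preserves that number and lowers $\|\cdot\|$, since $c(2+\|t\|)>2+c\|t\|$ for $c\ge2$.

We may therefore argue by well-founded induction on $t$. It suffices to show that any two one-step reducts of $t$ have a common reduct.

If $t$ contains a (0)-redex, so does every summand of every reduct. All reducts then reduce to $0$.

Otherwise, consider two redexes whose rule patterns share no application node. By linearity, each has exactly one residual in each summand obtained by contracting the other, and the contractions commute. For two (β)-redexes, both orders give the same sum over pairs of permutations. If one of them has the wrong number of occurrences, both orders give $0$.

In the remaining overlaps, the subterm $[\lambda x.t']s$ of a (σ)-redex $K\langle[\lambda x.t']s\rangle$ is itself a redex. There are two cases.

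- If $s$ is a bag, both reducts reduce to $K\langle Y\rangle$, where $Y$ is the (β)-contractum of $[\lambda x.t']s$.
- If $s=[\lambda y.u]r$, both reduce by (σ) to $[\lambda y.[\lambda x.K\langle t'\rangle]u]r$. ∎

Extend $\mathrm{NF}$ to infinite combinations with coefficients in $[0,\infty]$. There is no cancellation, so taking supports gives the normal form used in (1).

**Lemma 9.** If $M\to_{\mathsf v}N$, then $\mathrm{NF}(T(M))=\mathrm{NF}(T(N))$.

*Proof.* Write $X\equiv Y$ if $\mathrm{NF}(X)=\mathrm{NF}(Y)$. By Lemma 8, subterms may be normalised first. So $\equiv$ is compatible with sums and constructors, and it suffices to treat a redex at the root.

Rule (0) gives $T(V)X\equiv[V^\bullet]X$. Hence

$$T((\lambda x.P)V)\equiv\sum_k\frac1{k!}[\lambda x.T(P)][\underbrace{V^\bullet,\dots,V^\bullet}_k]\equiv T(P)[V^\bullet/x]=T(P[V/x]).$$

In the second step the $k!$ permutations cancel the factor $1/k!$. The substitution is multilinear in the occurrences of $x$, and the last equality is an induction on $P$.

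For the other two rules,

$$T((\lambda x.P)QR)\equiv[\lambda x.T(P)]\,T(Q)\,T(R)\equiv[\lambda x.T(P)T(R)]\,T(Q)\equiv T((\lambda x.PR)Q),$$

$$T(V((\lambda x.P)Q))\equiv[V^\bullet]\big([\lambda x.T(P)]\,T(Q)\big)\equiv[\lambda x.[V^\bullet]T(P)]\,T(Q)\equiv T((\lambda x.VP)Q).$$

This covers all root redexes. ∎

**Proof of Theorem A.** By (1), the support of $\mathrm{NF}(T(M))$ is $\mathcal T^\circ(\mathrm{BT}(M))$. Take $t$ in this set, say $t\in\mathcal T^\circ(A)$ with $A\sqsubseteq N$ and $M\to_{\mathsf v}^*N$. Then $t$ is normal, and $t\in\mathcal T(N)$ because the expansion of every value contains $[\,]$.

We claim that $t$ is the only $s\in\mathcal T(N)$ such that $t$ occurs in $\mathrm{NF}(s)$. Such an $s$ has no (0)-redex. Mark the bags of $s$ that expand the values replacing $\bot$ in $A$, and normalise inside the marked bags. This preserves their cardinalities.

Every resulting summand is normal. Indeed, a (0)-redex outside the marked bags would already occur in $s$. A (β)- or (σ)-redex outside them would give a redex of $A$, since no marked bag is in function position.

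So $t$ is one of these summands. The bags of $t$ at the positions of $\bot$ are empty. Hence all marked bags of $s$ are empty, and $s=t$.

The coefficient of $t$ in $\mathrm{NF}(T(N))$ is therefore $1/\mathrm{sym}(t)$. Lemma 9 gives the first formula.

For the second formula, interpret resource variables, abstractions and applications by the clauses of Section 2. For bags put

$$[\![\,[v_1,\dots,v_k]\,]\!]_{[\alpha_1,\dots,\alpha_k]}=\sum_{\pi\in\mathfrak S_k}\prod_i(v_{\pi(i)})_{\alpha_i},$$

with value $0$ on multisets of any other cardinality. Extend linearly. Induction on $M$ gives $[\![T(M)]\!]=[\![M]\!]$.

This interpretation is invariant under reduction.

- For (0), a term in function position is evaluated only at singleton multisets.
- For (σ), $[\![K\langle t\rangle]\!]$ is linear in $[\![t]\!]$ with coefficients not involving $x$. So $K$ commutes with the operation $f\mapsto\sum_m[\![s]\!]_m\,\mathrm{cf}_{x^m}f$.
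- For (β), rename the occurrences of $x$ in $t$ as $y_1,\dots,y_l$. Each component of the interpretation becomes a multilinear form $\sum_{\vec\alpha}c_{\vec\alpha}\prod_i(y_i)_{\alpha_i}$. If $l\ne k$, both sides of the rule are interpreted by $0$. If $l=k$, both give $\sum_{\vec\alpha}\sum_\pi c_{\vec\alpha}\prod_i(v_{\pi(i)})_{\alpha_i}$.

Thus $[\![M]\!]=[\![\mathrm{NF}(T(M))]\!]$, and the second formula follows from the first. ∎

In particular, equal Böhm trees give equal weighted interpretations. The converse fails: $x$ and $\lambda y.xy$ have the same interpretation and different Böhm trees.

## 7. The coefficients cannot be dropped

**Proof of Theorem C.** Let $f$ be a variable, and put

$$O=\lambda u.\Omega,\qquad D=\lambda d.\lambda u.\big(f(\lambda v.ddv);O\big),\qquad Q=\lambda u.DDu.$$

Then $Qu\to_{\beta_v}^*fQ;O$. Consider the pure terms

$$M=fQ;\,fQ;\,O,\qquad N=fQ;\,fO;\,O.$$

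We have $O_\alpha=0$ for every type $\alpha$. By Lemma 1, $Q_\alpha=0$ unless $\alpha$ is the type $o=([\,],[\,])$.

Let $f_k$ denote $f_{(m,[\,])}$, where $m$ consists of $k$ copies of $o$. Lemma 1 also shows that $L=Q_o$ satisfies

$$L=[\![fQ]\!]_{[\,]}=\sum_{k\ge0}f_kL^k.$$

This equation determines $L$ degree by degree. Its solution is the generating series of finite rooted plane trees, where a node with $k$ children has weight $f_k$.

Both $[\![M]\!]_p$ and $[\![N]\!]_p$ vanish for $p\ne[\,]$, and

$$[\![M]\!]_{[\,]}=L^2,\qquad[\![N]\!]_{[\,]}=f_0L.$$

These two series have the same support. Since $f_0$ is a monomial of $L$, every monomial of $f_0L$ occurs in $L^2$. Conversely, given two trees, replace a leaf of the first by the second. The product of the two original weights is $f_0$ times the weight of the new tree. Hence $M$ and $N$ are equal in the relational model.

However, $f_0^2f_1$ has coefficient $2$ in $L^2$ and coefficient $1$ in $f_0L$. By Theorem B, $M\not\approx N$. ∎

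Concretely, substituting $\lambda v.(I\oplus vI)$ for $f$ makes $M$ terminate with probability $1$ and $N$ with probability $1/2$.

The example also limits any characterisation of the unweighted model. The term $N$ makes a call with argument $O$, whereas both calls of $M$ have argument $Q$. These arguments are distinguished even by a pure context: when $f$ is replaced by $I$, the term $QI$ terminates and $OI$ does not. So no bisimilarity that requires each call to be matched by a call with an observationally equivalent argument can characterise equality in Ehrhard's relational model.
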